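\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\begin{document}

\title{The maximum intensity of radiation from an electron rotating about a
dielectric ball, and how to exceed it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of quanta emitted per revolution by an electron rotating about an
absorbing dielectric ball is maximized over the harmonic and the ball radius.
As the loss tangent $\delta$ tends to zero, the maximum is unbounded if and
only if the Cherenkov condition holds. It then grows as
$\delta^{-1}[\ln(1/\delta)]^{-3/2}$, and the sharp constant is found for all
but countably many speeds. A hollow ball surpasses every homogeneous ball by
a factor of order $\ln(1/\delta)$, and no layered ball inside the orbit gains
more in order of magnitude. If shells are allowed outside the orbit, the
yield is unbounded even at fixed losses. Seven shells of fused quartz make a
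2 MeV electron emit more than 70 quanta per revolution, against 0.951
reported for a quartz ball at the same energy and wavelength.
\end{abstract}

\section{Introduction}
\label{s1}

An interface near the orbit of an electron can change its synchrotron
radiation profoundly. The radiation in a layered spherically symmetric medium
was calculated in \cite{ASG}, and in \cite{GKA} high narrow peaks were found
for an electron rotating about a transparent ball. Absorption was included by
M.L. Grigoryan \cite{G}. For a 2 MeV electron and a ball of fused quartz he
obtained numerically $0.951$ quanta per revolution at the 8th harmonic, which
is 35 times the yield in an infinite transparent dielectric. He also observed
that the Cherenkov condition for the ``image'' of the electron on the ball
surface was met in all his examples.

A ray model of the effect was proposed in \cite{GKAG}, and rotation inside a
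spherical cavity was treated in \cite{cav}. The largest yield known to us for
one electron and a real material is $1.78$ quanta per revolution, obtained
for a ball of strontium titanate \cite{ang}. In \cite{chain} the positions of
the peaks were related to quasi-eigenmodes of the ball by means of Debye's
expansions; similar estimates for a cylinder are reviewed in \cite{cyl}.
These works treat particular resonances and leave open how large the yield
can be. For rectilinear motion past an arbitrary body, energy balance gives
an upper bound inversely proportional to the losses \cite{Yang}. Below we
also use energy balance, separately for each multipole, and obtain upper and
lower bounds that match.

The problem and the results are stated in Section \ref{s2}. The basic formula
and general estimates are derived in Section \ref{s3}. Sections
\ref{s4}--\ref{s6} contain the proofs, numerical examples are given in
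Section \ref{s7}, and the last section summarizes the paper.

\section{The description of the problem}
\label{s2}

Let an electron rotate in vacuum with constant speed $v=\beta c$, $0<\beta<1$,
along a circle of radius $r_e$ centred at the origin. As in \cite{G}, the
motion is prescribed and the permeability is 1. The permittivity
$\varepsilon(r)$ is a step function taking the values $1$ and
\begin{equation}
\varepsilon_b=\varepsilon'+i\varepsilon''=m^2(1+i\delta),\qquad m>1,\quad\delta>0 .
\end{equation}
The material fills finitely many concentric layers. If they all lie in
$r\le r_b<r_e$, we speak of a layered ball and put $x=r_b/r_e$.

Let $n_k$ be the number of quanta of frequency $\omega=kv/r_e$ that escape to
infinity per revolution. It depends on the radii only through their ratios.
Different harmonics can therefore be compared at one frequency by taking
$r_e=kv/\omega$, and no dispersion law is needed.

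Denote by $N_{\rm hom}$ and $N_{\rm lay}$ the suprema of $n_k$ over all
$k\ge1$ and over all homogeneous or, respectively, layered balls with
$x<x_0$, where $x_0\le1$ is given. Put
\begin{equation}
n_0=\frac{2\pi e^2}{\hbar c},\quad \gamma=\frac1{\sqrt{1-\beta^2}},\quad
L=\ln\frac1\delta,\quad
\zeta(t)=\ln\frac{1+\sqrt{1-t^2}}{t}-\sqrt{1-t^2}.
\end{equation}
The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with
constants that depend only on $\beta,m,x_0$. We shall prove four statements.
In the first three, $\delta\to0$ with $\beta,m,x_0$ fixed.

\medskip\noindent\textbf{(A)} \emph{If $x_0=1$ and $\beta m>1$, then
$N_{\rm hom}\asymp n_0\delta^{-1}L^{-3/2}$. Let $\cos\theta=1/(\beta m)$. If
$\theta/\pi$ and $(\tan\theta-\theta)/\pi$ are irrational, which excludes
only countably many $\beta$, then}
\begin{equation}
\limsup_{\delta\to0}\frac{\delta L^{3/2}N_{\rm hom}}{n_0}=C_*\equiv
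\frac{2\varepsilon'\,[2\zeta(\beta)]^{3/2}}
{\sqrt\pi\,\beta\,(\varepsilon'-1)(\varepsilon'+\gamma^2)} .
\label{Cstar}
\end{equation}

\noindent\textbf{(B)} \emph{If $x_0=1$ and $\beta m>1$, then
$N_{\rm lay}\asymp n_0\delta^{-1}L^{-1/2}$. This order is attained by a
hollow ball.}

\medskip\noindent\textbf{(C)} \emph{If $x_0\beta m\le1$, then $N_{\rm hom}$
and $N_{\rm lay}$ remain bounded. If $x_0\beta m>1$ and $x_0<1$, then both
equal $n_0\delta^{-\eta+o(1)}$, with an exponent independent of the electron
energy:}
\begin{equation}
\eta=\zeta\!\left(\frac1{mx_0}\right)\Big/\zeta\!\left(\frac1m\right).
\end{equation}

\noindent\textbf{(D)} \emph{For any fixed $\delta,m,\beta,k$, the number
$n_k$ can be made arbitrarily large by means of finitely many shells placed
outside the orbit.}

\section{The method of calculations and the basic formula}
\label{s3}

We use the variable $\rho=\omega r/c$. The orbit lies at $\rho=u=k\beta$ and
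the ball surface at $\rho=y=xu$. Let $\Lambda=l(l+1)$, $\nu=l+1/2$, and let
$\psi_l=\rho j_l(\rho)$, $\xi_l=\rho h_l^{(1)}(\rho)=\psi_l-i\chi_l$ be the
Riccati--Bessel functions, for which $\psi_l\xi_l'-\psi_l'\xi_l=i$.

The $k$-th harmonic contains the multipoles with $l\ge k$. They are of
electric type ($E$, $\tau=1$) for even $l-k$ and of magnetic type ($H$,
$\tau=0$) for odd $l-k$. Their radial equations are
\begin{equation}
\Big(\frac{f'}{\varepsilon}\Big)'+\Big(1-\frac{\Lambda}{\varepsilon\rho^2}\Big)f=0\quad(E),
\qquad f''+\Big(\varepsilon-\frac{\Lambda}{\rho^2}\Big)f=0\quad(H),
\label{rad}
\end{equation}
with $f$ and $f'/\varepsilon^\tau$ continuous. Let $f_l$ be the regular
solution that has the form $\psi_l+T_l\xi_l$ outside all the matter. Then
\begin{equation}
n_k=n_0\sum_{l\ge k}w_l\,|f_l^{(\tau)}(u)|^2,\qquad
w_l=\frac{2(2l+1)}{l(l+1)}\,c_sc_{k+s}\times
\begin{cases}k&(E),\\(l^2-k^2)/k&(H),\end{cases}
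\label{nk}
\end{equation}
where $f^{(0)}=f$, $f^{(1)}=f'$, $s=\lfloor(l-k)/2\rfloor$ and
$c_s=4^{-s}\binom{2s}{s}$.

Indeed, in vacuum $f_l=\psi_l$, and (\ref{nk}) is the multipole series of
\cite{ASG,G} with the values of the Legendre functions at zero inserted. In
the presence of layers, the radial Green function is the product of $f_l$ and
the outgoing solution divided by their Wronskian, which is still $i$. The
source lies in vacuum and is unchanged. Hence the far field is obtained by
replacing $\psi_l$ with $f_l$ at the source.

We have $w_l\le4l$ in all cases. Since $c_s\sqrt{\pi s}\to1$, for $l\lesssim k$
\begin{equation}
w_l\asymp[k(1+s)]^{-1/2}\quad(E),\qquad k^{-3/2}\lesssim w_l\lesssim k^{-1}\quad(H).
\label{w}
\end{equation}
For fixed $s$ and $k\to\infty$, the electric weights are asymptotic to
$4c_s/\sqrt{\pi k}$.

Now take any layered ball and define
\begin{equation}
D=\frac{f_l'(y+0)}{f_l(y)},\quad G=\frac{\xi_l'(y)}{\xi_l(y)},\quad
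a=-\operatorname{Im}D,\quad g=\operatorname{Im}G=\frac1{|\xi_l(y)|^2},
\end{equation}
as well as $\Delta=\operatorname{Re}(G-D)$ and $g_u=|\xi_l(u)|^{-2}$. The
Wronskian gives $f_l(y)\xi_l(y)(G-D)=i$. Therefore $f_l^{(\tau)}(u)=B_l+R_l$,
where
\begin{equation}
B_l=\psi_l^{(\tau)}(u)-\frac{\psi_l(y)}{\xi_l(y)}\,\xi_l^{(\tau)}(u),\qquad
R_l=\frac{i\,\xi_l^{(\tau)}(u)}{\xi_l(y)^2(G-D)} .
\end{equation}
Our basic formula is the exact relation
\begin{equation}
|R_l|^2=|\xi_l^{(\tau)}(u)|^2\,\frac{g^2}{\Delta^2+(g+a)^2}.
\label{R}
\end{equation}
Here $g$ measures the leakage of radiation and $a$ the absorption, so that
$g=a$ is the familiar condition of critical coupling.

We need two standard facts \cite{DLMF}. The first is the finite sum
\begin{equation}
|\xi_l(\rho)|^2=\sum_{j=0}^{l}c_j\frac{(l+j)!}{(l-j)!}\,\rho^{-2j},
\label{mod}
\end{equation}
which shows that $g\le g_u$ and $\operatorname{Re}G<0$. The second is Debye's
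expansion. For $t=\rho/\nu\le\beta$ and
$\sigma(t)=\sqrt{t^{-2}-1}=-\zeta'(t)$,
\begin{equation}
\psi_l\simeq\frac{e^{-\nu\zeta(t)}}{2\sqrt\sigma},\qquad
|\xi_l|\simeq\frac{e^{\nu\zeta(t)}}{\sqrt\sigma},\qquad
\frac{\psi_l'}{\psi_l}\simeq\sigma,\qquad \frac{\xi_l'}{\xi_l}\simeq-\sigma,
\label{deb}
\end{equation}
with uniform relative error $O(1/l)$. For bounded $l$ these estimates hold in
magnitude up to constant factors, by the power behaviour at $\rho\to0$. In
particular, $|G|\asymp|\operatorname{Re}G|\asymp l/y$.

Call a multipole \emph{resonant} if $|G-D|<\frac12|\operatorname{Re}G|$. By
(\ref{deb}), all the $|B_l|^2$ and all the nonresonant $|R_l|^2$ are
$\lesssim l^3e^{-2l\zeta(\beta)}$. The triangle inequality then gives,
uniformly in $k$ and in the ball,
\begin{equation}
\sqrt{n_k/n_0}=\sqrt S+O(1),\qquad S=\sum_{\rm resonant}w_l|R_l|^2 .
\label{S}
\end{equation}

To bound $a$, rescale $f$ so that $f(y)=1$ and put
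\[
X=\int_0^y\Big(|f'|^2+\frac{\Lambda}{\rho^2}|f|^2\Big)d\rho,\qquad
Y=\int_0^y|f|^2d\rho .
\]
Let $X_b,Y_b$ be the parts of these integrals taken over the material.
Clearly $Y\le y^2X/\Lambda\le\beta^2X$ and $1\le2\int|ff'|\,d\rho\le X$.
Multiplying (\ref{rad}) by $f^*$ and integrating, we get
\begin{equation}
D=X-Y-(1-\varepsilon_b^{-1})X_b\quad(E),\qquad
D=X-Y-(\varepsilon_b-1)Y_b\quad(H).
\label{bal}
\end{equation}
A resonant multipole has $\operatorname{Re}D<0$. By (\ref{bal}) this requires
$X_b>(1-\beta^2)X$ for type $E$ and $\varepsilon'Y_b>(1-\beta^2)X$ for type
$H$. On the other hand, $a=\varepsilon''X_b/|\varepsilon_b|^2$ and
$a=\varepsilon''Y_b$ respectively. Also, $\operatorname{Re}D$ is at least
$X\operatorname{Re}\varepsilon_b^{-1}-Y$ and $X-\varepsilon'Y$ respectively.
Consequently every resonant multipole of every layered ball satisfies
\begin{equation}
a\ge\frac{(1-\beta^2)\,\delta}{\varepsilon'(1+\delta^2)},\qquad
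\Lambda<\varepsilon'(1+\delta^2)\,y^2 .
\label{key}
\end{equation}

The second inequality implies $l\asymp k\asymp y$. Hence
$|\xi_l^{(\tau)}(u)|^2\asymp1/g_u$, and (\ref{R}) yields
\begin{equation}
|R_l|^2\lesssim\frac1{g_u}\Big(\frac g{g+a}\Big)^2\le\frac{g_u}{(g_u+a)^2}
\le\min\Big(\frac1{g_u},\frac{g_u}{a^2}\Big).
\label{min}
\end{equation}
There are $O(k)$ resonant terms, and for them
$e^{-Ck}\lesssim g_u\lesssim e^{-2k\zeta(\beta)}$ with some constant $C$. So
there are constants $K_1,K_2>0$ such that
\begin{equation}
S\lesssim\delta^{-1/2}\ \text{ for }k<K_1L,\qquad S\lesssim1\ \text{ for }k>K_2L .
\label{range}
\end{equation}
Finally,
$\partial_\nu[\nu\zeta(u/\nu)]=\operatorname{arccosh}(\nu/u)\ge\operatorname{arccosh}(1/\beta)$,
so that $g_u$ decreases geometrically with $l$, up to constant factors.
Suppose that $a\ge b$ for all resonant multipoles. Summing the two geometric
series on either side of $g_u=b$, we obtain
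\begin{equation}
\sum_{\rm resonant}|R_l|^2\lesssim\frac1b,\qquad S\lesssim\frac1{b\sqrt k}.
\label{sum}
\end{equation}

\section{The homogeneous ball}
\label{s4}

Here we prove (A). For a homogeneous ball $D=Q(z)/\sqrt{\varepsilon_b}$ for
type $E$ and $D=\sqrt{\varepsilon_b}\,Q(z)$ for type $H$, where
$z=y\sqrt{\varepsilon_b}$ and
\[
Q=\psi_l'/\psi_l,\qquad Q'=-Q^2-1+\Lambda/z^2 .
\]
Let $D_0$ be the real value of $D$ at $\delta=0$. Suppose that
$y\asymp l\lesssim L$ and that either $D$ or $D_0$ is bounded. The equation
for $Q$ then keeps $Q,Q',Q''$ bounded on the segment joining $z$ to $my$,
whose length is $O(\delta l)$. Taylor's formula gives
$D=D_0-ia_0+O(\delta^2l^2)$, where
\begin{equation}
a_0=\frac\delta2\times\begin{cases}
y\,[\varepsilon'D_0^2+1-\Lambda/(\varepsilon'y^2)]+D_0&(E),\\[2pt]
y\,[D_0^2+\varepsilon'-\Lambda/y^2]-D_0&(H).\end{cases}
\label{a0}
\end{equation}
For a resonant multipole $|D_0|\asymp1$, and by (\ref{key}) the square
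brackets are at least $D_0^2-O(\delta^2)$. Using (\ref{a0}) for large $l$ and
(\ref{key}) for bounded $l$, we find
\begin{equation}
a\asymp\delta k .
\label{ak}
\end{equation}
Thus (\ref{sum}) applies with $b\asymp\delta k$ when $k\le K_2L$. Together
with (\ref{S}) and (\ref{range}), it gives
$N_{\rm hom}\lesssim n_0\delta^{-1}L^{-3/2}$.

For the lower bound we use Debye's expansion in the oscillatory region
\cite{DLMF}. For $z/\nu$ in a compact subset of $(1,\infty)$,
\begin{equation}
\begin{gathered}
\psi_l(z)=(1-\nu^2/z^2)^{-1/4}[\cos\Phi+O(1/l)],\\
\psi_l'(z)=-(1-\nu^2/z^2)^{1/4}[\sin\Phi+O(1/l)],\\
\Phi=\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)-\pi/4 .
\end{gathered}
\label{osc}
\end{equation}
Between consecutive zeros of $\psi_l(my)$, the function $D_0$ runs from
$+\infty$ to $-\infty$. Hence in this region the equation
\begin{equation}
D_0=\operatorname{Re}G
\label{res}
\end{equation}
has a root $y$ in every interval of some fixed length $d_0$. Take
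$l=k=\lfloor(L-\ln L)/2\zeta(\beta)\rfloor$ and a root with $0<u-y\le d_0$.
Then $g\asymp g_u\asymp a\asymp\delta L$ and $\Delta=O(\delta^2L^2)$. By
(\ref{w}) and (\ref{R}), $w_k|R_k|^2\asymp\delta^{-1}L^{-3/2}$, as required.

It remains to find the constant. Let $l=k+2s$ and $y=u-d$, with $s$ and $d$
bounded and $k\to\infty$. Then $G\to-\sigma_0$, where
$\sigma_0=1/(\beta\gamma)$, and at $z=my$
\begin{equation}
\Phi=k(\tan\theta-\theta)-(2s+\tfrac12)\theta-md\sin\theta-\tfrac\pi4+o(1).
\label{phase}
\end{equation}
By (\ref{osc}), the relation $D_0\to-\sigma_0$ is equivalent to
\begin{equation}
\tan\Phi\to m\sigma_0/\sin\theta .
\label{tan}
\end{equation}
When it holds, the first square bracket in (\ref{a0}) tends to
\[
\varepsilon'\sigma_0^2+1-\frac{1+\sigma_0^2}{\varepsilon'}
=\frac{\sigma_0^2(\varepsilon'-1)(\varepsilon'+\gamma^2)}{\varepsilon'} .
\]
If in addition $L/k\to2\zeta(\beta)$, then (\ref{R}) becomes
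\begin{equation}
\delta L^{3/2}w_l|R_l|^2=[c_sC_*+o(1)]\;e^{-2\sigma_0d}\;
\frac{4ga}{\Delta^2+(g+a)^2}.
\label{peak}
\end{equation}

Fix $d_1>0$. Since $(\tan\theta-\theta)/\pi$ is irrational, (\ref{phase})
shows that along a sequence of $k$ equation (\ref{res}) with $s=0$ has a root
with $d\to d_1$. For each such $k$ choose $\delta$ so that $a_0=g$. Then
$L/k\to2\zeta(\beta)$, and (\ref{peak}) tends to $C_*e^{-2\sigma_0d_1}$. As
$d_1$ is arbitrary, the upper limit in (\ref{Cstar}) is at least $C_*$.

Conversely, take a sequence of $(\delta,k,x)$ that realizes the upper limit.
By (\ref{range}), $k\asymp L$. By (\ref{w}), (\ref{sum}) and (\ref{ak}), the
magnetic multipoles contribute $O(L^{-1/2})$ to $\delta L^{3/2}S$, and the
electric ones with $s>s_0$ contribute $O(s_0^{-1/2})$. Each remaining term is
\[
\lesssim\frac{g}{g_u}\,\frac{ga}{\Delta^2+(g+a)^2}.
\]
Pass to a subsequence along which these finitely many terms converge. A
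nonzero limit requires $g\asymp g_u\asymp\delta k$ and $\Delta=O(\delta k)$.
Then $d$ is bounded, $L/k\to2\zeta(\beta)$, and (\ref{tan}) holds, so that by
(\ref{peak}) the limit is at most $c_sC_*\le C_*$. Two different indices
$s,s'$ cannot both satisfy (\ref{tan}), because $2(s-s')\theta$ is not a
multiple of $\pi$. Thus the upper limit is at most $C_*+O(s_0^{-1/2})$.
Letting $s_0\to\infty$ completes the proof of (A).

\section{The layered ball and the Cherenkov condition}
\label{s5}

For any layered ball, (\ref{key}) allows us to take $b\asymp\delta$ in
(\ref{sum}). With (\ref{range}) this gives the upper bound in (B).

The extra factor $k$ in (\ref{ak}) is due to absorption in the interior of
the ball, and it can be removed by making the ball hollow. Let the material
fill only $y-h<\rho<y$, with $y=u-1$, and take
$l=k=\lfloor L/2\zeta(\beta)\rfloor$. At the inner face
$f'/(\varepsilon f)=\psi_l'/\psi_l\to\sigma_0$. For $\delta=0$, equation
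(\ref{rad}) in the wall tends to $f''+\varkappa^2f=0$, where
$\varkappa^2=\varepsilon'-\beta^{-2}>0$. Hence
\[
D_0\to-\frac{\varkappa}{\varepsilon'}\tan(\varkappa h-\phi_0),\qquad
\phi_0=\arctan\frac{\varepsilon'\sigma_0}{\varkappa},
\]
uniformly for $h$ near $h_*=2\phi_0/\varkappa$. The limit crosses $-\sigma_0$
at $h_*$ with nonzero slope, so (\ref{res}) has a root $h\to h_*$.

The thickness of the wall and the coefficients of (\ref{rad}) in it are
bounded, and $f(y)/f(y-h)\to1$. Restoring the losses therefore changes $D$ by
$O(\delta)$ only. Since $g\asymp g_u\asymp\delta$, we get
$w_k|R_k|^2\asymp\delta^{-1}L^{-1/2}$. This proves (B).

We turn to (C). If $x_0\beta m\le1$, then by (\ref{key}) a resonance requires
$k(k+1)<(1+\delta^2)k^2$, that is, $k>\delta^{-2}$. By (\ref{S}) and
(\ref{range}), $n_k$ is bounded.

Now let $x_0\beta m>1$ and $x_0<1$. The function
\[
\zeta(e^{-A})=\int_0^A\sqrt{1-e^{-2A'}}\,dA'
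\]
is log-concave in $A$, being the integral of a log-concave function. So
$\zeta(t/x_0)/\zeta(t)$ does not increase with $t$.

For the upper bound it suffices to consider $k\le K_2L$, when there are
$O(L)$ resonant terms. Those with $l\le\sqrt L$ are at most $\delta^{-o(1)}$
by (\ref{min}). For the others, (\ref{key}) gives $t=y/\nu\ge1/m-o(1)$, while
$u/\nu\ge t/x_0$. Hence $1/g_u\lesssim g^{-\eta-o(1)}$ by (\ref{deb}). Since
$0<\eta<1$, (\ref{min}) gives
\[
|R_l|^2\lesssim g^{-\eta-o(1)}\min(1,g^2/\delta^2)\le\delta^{-\eta-o(1)} .
\]

For the lower bound take a homogeneous ball, fix $t\in(1/m,x_0\beta)$ and put
$l=\lfloor L/2\zeta(t)\rfloor$. Let $k$ be the least integer with
$x_0\beta k>t\nu+d_0$. Then $k<l$ for small $\delta$, and the parity of $l-k$
fixes the type. Choose a root $y\in[t\nu,t\nu+d_0]$ of (\ref{res}). With
constants depending on $t$, we have $g\asymp\delta$, $a\asymp\delta L$ and
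$1/g_u\asymp\delta^{-\zeta(t/x_0)/\zeta(t)}$. By (\ref{w}) and (\ref{R}),
$w_l|R_l|^2$ equals $1/g_u$ up to a power of $L$. Letting $t\to1/m$ proves (C).

\section{Shells outside the orbit}
\label{s6}

The enhancement of emission by a cavity goes back to Purcell \cite{Pur}, and
cavities made of concentric shells were studied in \cite{BPS}. To prove (D)
we add Spiller's idea \cite{Sp} of placing thin absorbing layers near the
nodes of a standing wave.

Let the shells lie in $\rho\ge\rho_1>u$. In the cavity $f_l=A_l\psi_l$, so
the vacuum yield of each multipole is multiplied by $|A_l|^2$. By constancy
of the Wronskian, $1/|A_l|$ is the modulus of the Wronskian of $\psi_l$ with
the solution that equals $\xi_l$ outside the shells.

Put $(\mathcal H,\mathcal E)=(f,f'/\varepsilon)$ for type $E$ and
$(\mathcal H,\mathcal E)=(-f',f)$ for type $H$. If $\rho_1\to\infty$ with all
thicknesses fixed, both equations (\ref{rad}) tend to
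\begin{equation}
\mathcal H'=\varepsilon\mathcal E,\qquad\mathcal E'=-\mathcal H .
\label{pl}
\end{equation}
Up to a phase, the outgoing solution tends to the solution of (\ref{pl}) that
equals $(1,i)$ at the outer face. From its values at the inner face form the
real matrix
\[
M=\begin{pmatrix}\operatorname{Re}\mathcal H&\operatorname{Im}\mathcal H\\
\operatorname{Re}\mathcal E&\operatorname{Im}\mathcal E\end{pmatrix},
\]
and let $p\ge q$ be its singular values. Their product is the energy flux,
$pq=\operatorname{Im}(\mathcal H^*\mathcal E)\ge1$.

Recall that $\psi_l=\sin(\rho-l\pi/2)+o(1)$, and that $l-k$ is even for type
$E$ and odd for type $H$. It follows that for \emph{every} $l$
\[
1/|A_l|=|\mathcal E\sin\vartheta-\mathcal H\cos\vartheta|+o(1),\qquad
\vartheta=\rho_1-k\pi/2 .
\]
The minimum of this modulus over $\vartheta$ is $q$. Keeping $\vartheta$ at
the minimum modulo $\pi$ and applying Fatou's lemma to (\ref{nk}), we get
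\begin{equation}
\liminf_{\rho_1\to\infty}n_k\ge n_k({\rm vac})/q^2 .
\label{pur}
\end{equation}

It remains to make $q$ small. Start with one layer. It reflects, so its
singular values satisfy $p_0>q_0$. We add further layers from the inside. In
vacuum (\ref{pl}) is a rotation. By choosing the next gap and an overall
phase, we can therefore arrange
\[
\mathcal H=p\cos\phi+iq\sin\phi,\qquad\mathcal E=-p\sin\phi+iq\cos\phi
\]
with any $\phi$. A layer of small thickness $h$ placed here adds
$-(\varepsilon_b-1)h\mathcal E$ to $\mathcal H$, up to a rotation and
$O(h^2)$. To first order, $p$ changes by $\cos\phi$ times the real part of
this increment, and $q$ by $\sin\phi$ times its imaginary part. Choose
$\tan\phi=(\varepsilon'-1)q/(2\varepsilon''p)$. The increments of $\ln p$ and
$\ln q$ are then, respectively,
\begin{equation}
\frac{hq}{p}\cos^2\!\phi\,\Big[\frac{(\varepsilon'-1)^2}{2\varepsilon''}+\varepsilon''\Big]+O(h^2),
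\qquad
-\frac{hq}{p}\cos^2\!\phi\;\frac{(\varepsilon'-1)^2}{4\varepsilon''}+O(h^2).
\label{step}
\end{equation}
So for small $h$ the value $p$ increases, while $q$ and $qp^\mu$ decrease,
where $\mu>0$ depends only on $\varepsilon_b$.

Given $q_*\in(0,q_0)$, the set defined by $p\ge p_0$, $q_*\le q\le q_0$ and
$qp^\mu\le q_0p_0^\mu$ is compact, and $p>q$ on it. Hence (\ref{step}) is
uniform there, and one fixed $h$ lowers $\ln q$ by at least a fixed amount at
every step. The point $(p,q)$ can leave this set only through $q<q_*$, and it
does so after finitely many steps. With (\ref{pur}) this proves (D).

\section{Numerical examples}
\label{s7}

All the numbers below come from closed expressions and can be checked by
hand.

We begin with a rigorous bound for the data of \cite{G}: electron energy
$E_e=2$ MeV ($\beta=0.9668$), wavelength 3 cm, and fused quartz with
$m^2=3.78$, $\delta=10^{-4}$. Take seven shells of thickness $\pi/(2m)$,
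separated by gaps $\pi/2$, with $\rho_1\ge50$. Consider the multipole
$l=k=1$. Normalize its outgoing solution to
$(\mathcal H,\mathcal E)=(1,\xi_1'/\xi_1)$ at the outer face. There
$|\xi_1'/\xi_1-i|\le0.0004$, and the flux is
$J_{\rm out}=|\xi_1|^{-2}\in[0.9996,1]$.

We compare this solution with the lossless solution
$(\mathcal H_0,\mathcal E_0)$ of (\ref{pl}) that starts from $(1,i)$. Number
the shells from the outside. At depth $h$ in shell $j$,
\[
|\mathcal E_0|^2=m^{2j-2}\cos^2mh+m^{-2j}\sin^2mh ,
\]
and at $\rho_1$ we have $|\mathcal H_0|=m^7$, $|\mathcal E_0|=m^{-7}$.

Use the norm $m^{1-j}(|\mathcal H|^2/m^2+|\mathcal E|^2)^{1/2}$ in shell $j$
and the norm $m^{-j}(|\mathcal H|^2+|\mathcal E|^2)^{1/2}$ in the vacuum just
inside it. Inward propagation by the lossless system (\ref{pl}) does not
increase this norm. The losses and the centrifugal term form a perturbation
whose norm has integral at most
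\[
7\,\frac{\pi}{2m}\max\Big(m\delta,\frac{2}{50^2m}\Big)
+6\,\frac\pi2\,\frac2{50^2}<0.01 .
\]
By Gronwall's inequality the true solution has norm at most
$e^{0.01}(\sqrt2+0.0004)<1.43$. It differs from $(\mathcal H_0,\mathcal E_0)$
by at most $e^{0.01}(\sqrt2+0.0004)-\sqrt2<0.015$. The flux at the inner face
is therefore
\begin{align*}
J_{\rm in}&=J_{\rm out}+\varepsilon''\int_{\rm shells}
\Big(|\mathcal E|^2+\frac{2|\mathcal H|^2}{|\varepsilon_b|^2\rho^2}\Big)d\rho\\
&\le1+\big[(1.0001+0.015\sqrt2)^2+0.001\big]\,\frac{\pi m\delta}{4}\,
\frac{m^{14}-1}{m^2-1}<1.633 ,
\end{align*}
where we used the triangle inequality for the integral of $|\mathcal E|^2$
and $m^{14}\cong11026.6$.

In the cavity the solution is $\alpha_1\psi_1+\alpha_2\chi_1$, with
$\alpha_1=\mathcal E\chi_1-\mathcal H\chi_1'$ and
$\alpha_2=\mathcal H\psi_1'-\mathcal E\psi_1$ evaluated at $\rho_1$. Moreover
$|A_1|^2=J_{\rm out}/|\alpha_2|^2$ and
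$J_{\rm in}=|\operatorname{Im}(\alpha_1^*\alpha_2)|$. At $\rho_1$ we have
$|\mathcal H|\ge0.985\,m^7$, $|\mathcal E|\le0.0151\,m^7$ and
$|\xi_1|\le1.0002$, while $\psi_1'$ and $\chi_1'$ are within $0.0204$ of
$\sin\rho_1$ and $\cos\rho_1$. Hence
\[
|\alpha_1/\mathcal H+\cos\rho_1|<0.036,\qquad
|\alpha_2/\mathcal H-\sin\rho_1|<0.036 .
\]
Thus $\operatorname{Re}(\alpha_1^*\alpha_2)$ has opposite signs at
$\rho_1=16\pi\pm0.1$ and vanishes at some intermediate point. At that point
$|\alpha_1\alpha_2|=J_{\rm in}$ and $|\alpha_1|\ge0.959|\mathcal H|$, so
$|A_1|^2=J_{\rm out}|\alpha_1|^2/J_{\rm in}^2>3680$. Since $w_1=3/2$,
$\psi_1'(\beta)\cong0.530$ and $n_0\cong0.04585$,
\begin{equation}
n_1\ge n_0w_1\psi_1'(\beta)^2|A_1|^2>70 .
\label{70}
\end{equation}
The shells are 3.86 mm thick and lie between the radii 24.0 cm and 31.2 cm.
The orbit radius is 4.6 mm.

The same estimates hold in the limit $\rho_1\to\infty$, where they give
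$1/q^2=(p/J_{\rm in})^2>4010$. For the orbit and harmonic used in \cite{G},
$n_8({\rm vac})\cong0.00475$. By (\ref{pur}), the same seven shells with a
sufficiently large, tuned inner radius give $n_8>19$. This is more than 690
times the value $0.0274$ for the infinite dielectric, against the factor 35
of \cite{G}.

Next we consider balls inside the orbit. These values are estimates to first
order in $\delta$, in which only the resonant term is kept. At a root of
(\ref{res}), formula (\ref{R}) gives
\begin{equation}
n_k\approx n_0w_l\,|\xi_l^{(\tau)}(u)|^2\Big(\frac g{g+a}\Big)^2 .
\label{est}
\end{equation}
Here $g$ and $\operatorname{Re}G$ follow from (\ref{mod}), and $a$ from
(\ref{a0}). For a magnetic multipole of a hollow ball with cavity radius
$y_1$, (\ref{bal}) and (\ref{rad}) give instead
\[
a=\frac{\delta}{2f(y)^2}\Big[\rho f'^2+\Big(\varepsilon'\rho-\frac\Lambda\rho\Big)f^2-ff'\Big]_{y_1}^{y},
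\]
where $f$ is the lossless solution. The results are listed in Table \ref{t1}.
For strontium titanate we take $\varepsilon_b=231(1+0.00019i)$ at 1 GHz, as
in \cite{ang}.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccccccccc}
\hline
ball&$E_e$, MeV&$k$&$l$&$y_1$&$y$&$w_l$&$|\xi_l^{(\tau)}(u)|^2$&$10^3g$&$10^3a$&$n_k$\\
\hline
quartz&2&8&11 ($H$)&--&7.591&0.2303&124.9&6.05&1.00&0.97\\
SrTiO$_3$&0.54&1&1 ($E$)&--&0.2943&1.5&83.0&79.7&62.9&1.78\\
SrTiO$_3$, hollow&0.54&1&2 ($H$)&0.2018&0.317&2.5&853&1.08&5.01&3.1\\
SrTiO$_3$, hollow&0.56&1&2 ($H$)&0.3323&0.400&2.5&340&2.69&3.06&8.5\\
\hline
\end{tabular}
\caption{Peak heights according to (\ref{est}).}
\label{t1}
\end{table}

The first two rows check our formulas against published computations. At the
rounded value $x=0.9815$ of \cite{G} there is a detuning
$\Delta\approx10^{-3}$, which lowers $0.97$ to $0.95$, in agreement with
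$0.951$. This peak thus belongs to the magnetic multipole $l=11$, although in
\cite{chain} it was ascribed to the electric type. The second row reproduces
the value $1.78$ of \cite{ang}. The last two rows show that a hollow ball
exceeds this value already at realistic losses.

\section{Conclusion}
\label{s8}

We have determined how the largest yield of an electron rotating about a
dielectric ball depends on the losses when they are small. The Cherenkov
condition for the particle image, observed numerically in \cite{G}, is
necessary and sufficient for unbounded amplification. The maximum is of order
$\delta^{-1}L^{-3/2}$ for a homogeneous ball and $\delta^{-1}L^{-1/2}$ for a
layered one, and a single cavity suffices to reach the latter. A prescribed
relative gap between the orbit and the ball lowers the exponent from 1 to
$\eta$. These laws are asymptotic; at $\delta\sim10^{-4}$ the exact formulas
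(\ref{nk}) and (\ref{R}) should be used.

When the same material is placed outside the orbit, neither the Cherenkov
condition nor the losses limit the yield. The explicit bound (\ref{70}) is
more than 70 times the result of \cite{G}, and about 40 times that of
\cite{ang}. As in those papers, all the results refer to the steady state of
a strictly periodic motion. The narrower the resonance, the longer this
motion must be maintained.

\begin{thebibliography}{99}
\bibitem{ASG} S.R. Arzumanyan, L.Sh. Grigoryan, A.A. Saharian, Izv. Nats.
Akad. Nauk Arm., Fiz. 30 (1995) 99; S.R. Arzumanyan, L.Sh. Grigoryan,
A.A. Saharian, Kh.V. Kotanjian, ibid. 30 (1995) 106.
\bibitem{GKA} L.Sh. Grigoryan, H.F. Khachatryan, S.R. Arzumanyan, Izv. Nats.
Akad. Nauk Arm., Fiz. 33 (1998) 267; cond-mat/0001322.
\bibitem{G} M.L. Grigoryan, Intense radiation from a relativistic electron
rotating about a dielectric ball, hep-th/0512080.
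\bibitem{GKAG} L.Sh. Grigoryan, H.F. Khachatryan, S.R. Arzumanyan,
M.L. Grigoryan, Nucl. Instr. and Meth. B 252 (2006) 50; hep-th/0512106.
\bibitem{cav} S.R. Arzumanyan, L.Sh. Grigoryan, H.F. Khachatryan,
M.L. Grigoryan, Nucl. Instr. and Meth. B 266 (2008) 3715.
\bibitem{ang} L.Sh. Grigoryan, A.A. Saharian, H.F. Khachatryan et al., JINST
15 (2020) C04035; arXiv:2001.07956.
\bibitem{chain} L.Sh. Grigoryan, A.H. Mkrtchyan, S.B. Dabagov et al.,
Coherent radiation from a chain of charged particles on a circular orbit
around a dielectric ball, arXiv:2206.07338.
\bibitem{cyl} A.A. Saharian, L.Sh. Grigoryan, H.F. Khachatryan, Radiation
processes in dielectric cylindrical waveguides, arXiv:2601.03688.
\bibitem{Yang} Y. Yang, A. Massuda, C. Roques-Carmes et al., Nature Physics
14 (2018) 894; arXiv:1901.06593.
\bibitem{DLMF} F.W.J. Olver et al. (eds.), NIST Handbook of Mathematical
Functions, Cambridge University Press, 2010, \S\S10.19, 10.20, 10.49.
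\bibitem{Pur} E.M. Purcell, Phys. Rev. 69 (1946) 681.
\bibitem{BPS} D. Brady, G. Papen, J.E. Sipe, J. Opt. Soc. Am. B 10 (1993) 644.
\bibitem{Sp} E. Spiller, Appl. Phys. Lett. 20 (1972) 365; Appl. Opt. 15
(1976) 2333.
\end{thebibliography}

\end{document}
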